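\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title{The connectivity threshold of a homogeneous random graph, in any dimension and for any connection function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take $n$ independent uniform points on the sphere $\Sp^d$, $d\ge2$, and join each pair with a probability given by an arbitrary function of their distance. We prove that, if $p$ is the resulting edge density, the graph is connected with probability $\exp(-ne^{-np})+o(1)$, uniformly over the dimension and the function. If edges are inserted in order of any rotation-invariant random cost, then with high probability the $k$-connectivity threshold equals the largest $k$-nearest-neighbour link, for $k=O(\log n)$. The same holds on a homogeneous space of a compact connected Lie group if and only if the space has no equivariant map onto a circle. It also holds on flat tori of fixed dimension $d\ge2$, for all nonincreasing connection functions.
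\end{abstract}

\section{Introduction}

This paper concerns the question of when isolated vertices are the last obstacle to the connectivity of a spatial random graph. Suppose that edges are added to a random sample of $n$ points in order of increasing cost, for instance in order of length. The \emph{$k$-connectivity threshold} $M_{n,k}$ is the first cost at which the graph is $k$-connected. The \emph{largest $k$-nearest-neighbour link} $L_{n,k}$ is the first cost at which all degrees are at least $k$. Always $L_{n,k}\le M_{n,k}$.

When the costs are independent, the two thresholds coincide with high probability and their limit law is classical \cite{ER,BoT}. For Euclidean lengths in a cube or torus of fixed dimension $d\ge2$, the corresponding results are due to Penrose \cite{P97,P99,RGG}. Penrose and Yang \cite{PY} showed that the two thresholds obey the same strong law in any convex polytope, allowing $k$ to grow with $n$. They name two motivations: wireless networks, and data analysis in very high dimensions.

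Each of these motivations leads beyond the known results. In a wireless network, links are present with a probability depending on distance, called the \emph{connection function}. Penrose \cite{P16} proved that isolated vertices govern connectivity in a cube of fixed dimension when this function is nonincreasing and satisfies a stretched exponential tail bound. Mao and Anderson \cite{MA} consider rescalings of a fixed planar profile. Devroye and Fraiman \cite{DF} find the first-order threshold when the connection probability is $(\log n)/n$ times a fixed kernel, and Galhotra et al.\ \cite{GMPS} give bounds for annuli. As for high dimensions, Perkins \cite{Per} asked about sharp thresholds when $d$ grows with $n$. Once $d$ exceeds a power of $\log n$, the connectivity threshold on the sphere can be located by comparison with the Erd\H{o}s--R\'enyi graph \cite{LMSY,BB}. For smaller $d$ that comparison is unavailable, while the lattice counting arguments of \cite{RGG,PY} have constants that deteriorate rapidly with $d$. Narayanan \cite{Nar} has shown that every monotone property has a threshold on a sphere, but this does not locate it.

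We shall prove that on the sphere no assumption is needed, either on the dimension $d\ge2$ or on the connection function. The thresholds $M_{n,k}$ and $L_{n,k}$ coincide with high probability, and they have the same asymptotic law as for independent costs. The connection function may depend on $n$, be heavy-tailed, mix many scales, or fail to be monotone. As far as we know, the result is new even for the ordinary random geometric graph when $d\to\infty$ with $d=O(\log n)$. We also determine exactly which compact homogeneous spaces behave in this way. The only obstruction is the familiar one, that a random geometric graph on a circle is disconnected by gaps.

The proof uses no discretisation of space. It goes through a general criterion (Proposition \ref{p:gen}) involving two inequalities for the connection function, and it draws on the following earlier ideas. To show that a group of vertices is harder to isolate than one vertex, we prove that a certain isoperimetric profile is concave. This adapts the method of intersecting translates used by Kemperman \cite{Kem} for product sets, in a form close to that of Tao \cite{Tao}. Large components are merged by repeated sprinkling, in the spirit of Benjamini and Tassion \cite{BT}. The two inequalities are deduced from volume growth, following Coulhon and Saloff-Coste \cite{CS}. For spheres and tori we prove the required growth directly. For other spaces we use a theorem of Jing and Tran \cite{JT}.

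\section{Statement of results}

Our model is built from the following data.
\begin{itemize}
\item A compact connected Lie group $\Gamma$, acting continuously and transitively on a manifold $S$ of positive dimension. We write $\mu$ for the invariant probability measure on $S$, fix $o\in S$, and let $\Gamma_o$ be the stabiliser of $o$.
\item Independent points $X_1,X_2,\ldots$ with law $\mu$, and independent uniform variables $U_{ij}$, $i<j$, on $[0,1]$, independent of the points.
\item A \emph{cost function}: a Borel map $w:S\times S\times[0,1]\to[0,1]$ with $w(x,y,u)=w(y,x,u)=w(gx,gy,u)$ for all $g\in\Gamma$, such that $w(X_1,X_2,U_{12})$ is uniform on $[0,1]$.
\end{itemize}
The last requirement is only a choice of scale. Any invariant cost with a continuous law can be composed with its distribution function, without changing the order of the edges.

Let $G_{n,p}$ be the graph on $X_1,\ldots,X_n$ in which $X_iX_j$ is an edge when $w(X_i,X_j,U_{ij})\le p$. A graph with more than $k$ vertices is \emph{$k$-connected} if it stays connected whenever fewer than $k$ vertices are removed. For $k<n$ set
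\begin{align*}
L_{n,k}&:=\min\{p: G_{n,p}\text{ has minimum degree at least }k\},\\
M_{n,k}&:=\min\{p: G_{n,p}\text{ is $k$-connected}\}.
\end{align*}
Let $Z_t$ denote a Poisson variable with mean $t$, and put $q_k(t):=\Pr[Z_t<k]$.

We call $S$ \emph{circle-free} if no nontrivial continuous homomorphism $\Gamma\to\R/\Z$ vanishes on $\Gamma_o$. This holds whenever $\Gamma$ is semisimple. Examples are the spheres and projective spaces of dimension at least two, and the groups $SO(d)$, $d\ge3$.

\begin{theo}\label{t:main}
Fix $B>0$. As $n\to\infty$,
\begin{gather}
\Pr[M_{n,k}=L_{n,k}]\to1,\label{e:hit}\\
\sup_{0\le p\le1}\big|\Pr[M_{n,k}\le p]-\exp(-nq_k(np))\big|\to0,\label{e:law}
\end{gather}
uniformly over all groups $\Gamma$, all circle-free spaces $S$, all cost functions $w$, and all $1\le k\le B\log n$.

If $S$ is not circle-free, there is a cost function with $\Pr[M_{n,1}=L_{n,1}]\to0$.
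\end{theo}

A \emph{kernel} is a symmetric $\Gamma$-invariant Borel function $\phi:S\times S\to[0,1]$. Its \emph{density} is $\int\phi(o,y)\mu(dy)$. On a sphere of dimension at least two, with $\Gamma$ the rotation group, a kernel is any Borel function of distance with values in $[0,1]$. Let $G(n,\phi)$ be the graph on $X_1,\ldots,X_n$ with an edge $X_iX_j$ when $U_{ij}<\phi(X_i,X_j)$. Note that $G_{n,p}$ has the law of $G(n,\phi_p)$, where
\[
\phi_p(x,y):=\Pr[w(x,y,U_{12})\le p]
\]
is a kernel of density $p$.

\begin{coro}\label{c:kernel}
Uniformly over circle-free $S$, kernels $\phi$ and $1\le k\le B\log n$,
\begin{equation}\label{e:kernel}
\Pr[G(n,\phi)\text{ is $k$-connected}]=\exp(-nq_k(np))+o(1),
\end{equation}
where $p$ is the density of $\phi$. In particular, $G(n,\phi)$ is connected with probability $\exp(-ne^{-np})+o(1)$.
\end{coro}

Next we spell out the case of the ordinary random geometric graph. Let $v_d(r)$ be the normalised measure of a cap of geodesic radius $r$ in $\Sp^d$. Let $H(t):=1-t+t\log t$, with $H(0):=1$. As in \cite{PY}, let $\hat H_\beta(1)$ be the solution $y\ge\beta$ of $yH(\beta/y)=1$.

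\begin{coro}\label{c:rgg}
Let $d=d(n)\ge2$ be any sequence and let $k=k(n)=O(\log n)$. Let $r_{n,k}$ be the smallest radius at which the geometric graph on $n$ independent uniform points of $\Sp^d$ is $k$-connected. With probability tending to one, $r_{n,k}$ is the largest distance from a sample point to its $k$th nearest neighbour. If $k$ is fixed, then for $x\in\R$,
\[
\Pr\big[nv_d(r_{n,k})-\log n-(k-1)\log\log n+\log((k-1)!)\le x\big]\to\exp(-e^{-x}).
\]
If $k/\log n\to\beta<\infty$, then $nv_d(r_{n,k})/\log n\to\hat H_\beta(1)$ in probability.
\end{coro}

The flat torus $\T^d=\R^d/\Z^d$, acting on itself, is not circle-free. Nevertheless its natural kernels are covered, with no condition on their decay.

\begin{theo}\label{t:torus}
Fix $d\ge2$ and $B>0$, and let $S=\Gamma=\T^d$. Then \eqref{e:hit} and \eqref{e:law} hold uniformly over $1\le k\le B\log n$ and over cost functions for which every $\phi_p$ is a nonincreasing function of distance. Likewise \eqref{e:kernel} holds uniformly over all kernels that are nonincreasing functions of distance.
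\end{theo}

\begin{remk}
The constant $\hat H_\beta(1)$ is the one that the interior of the polytope contributes to the strong law of \cite{PY}. We do not treat domains with boundary, nor the case $k/\log n\to\infty$.
\end{remk}

\begin{remk}
The growth theorem of \cite{JT} is used only in Lemma \ref{l:growth}(b). The results for spheres and tori do not depend on it.
\end{remk}

\section{Proofs}

\subsection{A general criterion}

Let $\phi$ be a kernel of density $p\in(0,1/2)$. It is convenient to rescale the measure. Put
\[
m:=\mu/p,\qquad N:=m(S)=1/p,\qquad \Phi f(x):=\int\phi(x,y)f(y)\,m(dy).
\]
Then $\Phi$ is self-adjoint and $\Phi\one=\one$, so $\Phi$ preserves integrals. The kernel of $\Phi^2$ is $\phi^{(2)}(x,y):=\int\phi(x,z)\phi(z,y)m(dz)$, which takes values in $[0,1]$ and has integral $1$ in each variable. For $x,y\in S$ and Borel $U\subset S$ define
\[
\gamma(x,y):=1-\phi^{(2)}(x,y),\qquad
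Q(U):=\int_U\int_{U^c}\phi^{(2)}\,dm\,dm=\int\Phi\one_U\,(1-\Phi\one_U)\,dm .
\]
Given $K\ge1$ and $D>1$, set $\alpha:=1-1/D$. We consider two conditions. The first says that few points have almost the same neighbours as a given point. The second is an isoperimetric inequality.
\begin{itemize}
\item[(T)] $m\{y:\gamma(o,y)\le t\}\le Kt^D$ for $0<t\le1/2$.
\item[(I)] $Q(U)\ge K^{-1}m(U)^\alpha$ whenever $1/2\le m(U)\le N/2$.
\end{itemize}

\begin{prop}[General criterion]\label{p:gen}
Fix $B,K,D$. Then \eqref{e:hit} and \eqref{e:law} hold uniformly over all $\Gamma$ and $S$, all $1\le k\le B\log n$, and all cost functions such that $\phi_p$ satisfies {\rm(T)} and {\rm(I)} for every $p\in(0,1/2)$.
\end{prop}

We prove this in Sections \ref{s:iso}--\ref{s:gen}, where (T) and (I) are assumed throughout. Constants, including those implicit in `for large $n$', never depend on $\Gamma$, $S$, $\phi$ or $k$. They may depend on $K$, $D$ and the other parameters that have been fixed. The values of $c$ and $C$ may change from line to line.

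For finite $T\subset S$ put
\[
h_T(y):=1-\prod_{x\in T}(1-\phi(x,y)),\qquad R(T):=\int h_T\,dm,\qquad \gamma_T(y):=1-\Phi h_T(y).
\]
Thus $h_T(y)$ is the probability that a new vertex at $y$ is adjacent to $T$. We call $R(T)$ the \emph{reach} of $T$. It is monotone and subadditive, and single points have reach $1$. Adding $y$ to $T$ increases the reach by $\gamma_T(y)$, the \emph{gain} of $y$ over $T$. Note that $\gamma_{\{x\}}(y)=\gamma(x,y)$. Finally put
\[
b_\delta(T):=\int h_T\,\one\{\gamma_T\ge\delta\}\,dm .
\]

Until Section \ref{s:gen} we work with the graph $\cG$ whose vertices form a Poisson process of intensity $\la m$, with edges drawn independently according to $\phi$. The expected number of vertices is $n:=\la N$, which need not be an integer here. For a fixed $a>1$ we assume
\begin{equation}\label{e:range}
a^{-1}\log n\le\la\le a\log n .
\end{equation}
If a fixed finite set $T$ of further vertices is added to $\cG$, the Poisson points adjacent to $T$ form a Poisson process of intensity $\la h_Tm$.

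A \emph{chain} is a sequence of distinct vertices in which each term after the first is adjacent to an earlier term. We use the multivariate Mecke formula \cite[Theorem 4.4]{LP} in the following way. The expected number of chains of length $j$ is at most $n(j\la)^{j-1}$. Consider a property depending on the locations of the chain, the rest of the graph, and the edges between the two. To bound the expected number of chains with this property, multiply $n(j\la)^{j-1}$ by the supremum of its probability over fixed added sets. The same applies to sequences of bounded length that extend a bounded added set, with $\la^{O(1)}$ in place of $n(j\la)^{j-1}$.

\subsection{The cost of isolating a set}\label{s:iso}

For $0<t\le1/2$ define
\[
F_t(U):=\int\min(1,t^{-1}\Phi\one_U)\,dm-m(U).
\]
For $u\in[0,1]$ we have $\min(1,u/t)-u\ge u(1-u)$. Hence
\begin{equation}\label{e:FQ}
F_t(U)\ge Q(U).
\end{equation}
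Let $V:=(2K)^{1/\alpha}$. By (I), $F_t(U)\ge2$ when $V\le m(U)\le N/2$. The next lemma converts this crude bound for large sets into a precise one for small sets.

\begin{lemm}\label{l:concave}
Suppose $N\ge2V$ and $t\le m(U)\le N/2$. Then
\[
F_t(U)\ge\min\big(2,\;1+m(U)/V-2t\big).
\]
\end{lemm}

\begin{proof}
Let $f(v):=\inf\{F_t(U):m(U)=v\}$. Since $m$ has no atoms and $|F_t(U)-F_t(U')|\le(1+1/t)m(U\triangle U')$, the function $f$ is continuous. Concavity of $u\mapsto\min(1,u/t)$ gives
\[
F_t(U\cap U')+F_t(U\cup U')\le F_t(U)+F_t(U').
\]
Let $m(U)=v\le N/2$. The function $g\mapsto m(U\cap gU)$ is continuous on the connected group $\Gamma$. It equals $v$ at the identity, and its mean is $v^2/N\le v/2$. So for each $s\in[0,v/2]$ it takes the value $v-s$ at some $g$. Take $U'=gU$. As $F_t(gU)=F_t(U)$, taking the infimum over $U$ yields
\[
f(v-s)+f(v+s)\le2f(v),\qquad 0\le s\le v/2 .
\]
A continuous, locally midpoint concave function is concave. Thus $f$ is concave on $[0,N/2]$.

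If $m(U)=t$ then $\Phi\one_U\le t$, because $\phi\le1$. Therefore $f(t)=1-t$. Also $f\ge2$ on $[V,N/2]$. For $t\le v\le V$, concavity now gives $f(v)\ge1-t+(v-t)/V\ge1+v/V-2t$.
\end{proof}

\begin{lemm}\label{l:cost}
Let $c_1:=1/(4K)$ and $R_*\ge2$. For all sufficiently small $\delta>0$, depending only on $R_*,K,D$, the following holds. If $N\ge\max(2V,4R_*)$ and $T$ is nonempty with $R(T)\le R_*$, then
\begin{itemize}
\item[(a)] $b_\delta(T)\ge c_1R(T)^\alpha$;
\item[(b)] $b_\delta(T)\ge1+\delta/2$, provided $R(T)\ge1+\delta$.
\end{itemize}
\end{lemm}

\begin{proof}
Write $h=h_T$, $R=R(T)$, $U=\{\gamma_T<\delta\}$ and $v=m(U)$. Clearly $b_\delta(T)\ge R-v$. Taking $\delta<1/2$, Markov's inequality gives $v\le2R_*\le N/2$. Moreover
\[
\int(1-h)\,\Phi\one_U\,dm=\int_U\gamma_T\,dm\le2\delta R_* .
\]
Integrating the inequality $\min(1,t^{-1}\Phi\one_U)\le h+t^{-1}(1-h)\Phi\one_U$, we obtain
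\begin{equation}\label{e:Rv}
b_\delta(T)\ge R-v\ge F_t(U)-2\delta R_*/t .
\end{equation}

(a) If $v\le R/2$ then $b_\delta(T)\ge R/2$, which suffices. Otherwise, \eqref{e:Rv} with $t=1/2$, \eqref{e:FQ} and (I) give $b_\delta(T)\ge R^\alpha/(2K)-4\delta R_*$. This is at least $c_1R^\alpha$ for small $\delta$.

(b) Choose $\eta\in(0,1/4)$ so that $K(2s)^D\le s/2$ for all $s\le\eta$, and take $\delta\le\eta$. First suppose that $s:=R-1\le\eta$. For $x\in T$ and $y\in S$,
\[
\gamma(x,y)-\gamma_T(y)=\int\phi(y,z)\big(h(z)-\phi(x,z)\big)m(dz)\le s .
\]
Since $\delta\le s$, it follows that $U\subset\{\gamma(x,\cdot)\le2s\}$. By (T), $v\le s/2$, so $R-v\ge1+\delta/2$.

Now suppose $R>1+\eta$. If $v\le\eta/2$ we are done. If $v>\eta/2$, use Lemma \ref{l:concave} and \eqref{e:Rv} with $t=\eta/(16V)$ to get
\[
b_\delta(T)\ge1+\frac{3\eta}{8V}-\frac{32\,\delta R_*V}{\eta}.
\]
This exceeds $1+\delta/2$ for small $\delta$.
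\end{proof}

\subsection{Uniqueness of the large component}

An \emph{$(R_0,j_0)$-seed} is a chain of length at most $j_0$ whose reach is at least $R_0$.

\begin{prop}\label{p:unique}
Fix $a>1$ and $C_0>0$. There exists $R_0\ge4$ such that, for every fixed $j_0$ and all large $n$, the following holds under \eqref{e:range}. The probability that two different components of $\cG$ contain $(R_0,j_0)$-seeds is at most $n^{-C_0}$.
\end{prop}

\begin{proof}
Put $C_1:=C_0+2$. Split the vertices into independent Poisson processes $\cP'$ and $\cP''$, each of intensity $(\la/2)m$. Let $\cG'$ be the graph induced on $\cP'$. Call a component of $\cG'$ \emph{large} if its reach is at least $R_1$. The constant $R_1\ge1$ will be chosen last.

\medskip\noindent
\emph{Step 1. There exists $R_0\ge4$ such that, for any fixed $R_1$ and $j_1$ and large $n$, the following holds. If $T$ is a set of at most $j_1$ added vertices with $R(T)\ge R_0$, then}
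\begin{equation}\label{e:attach}
\Pr[T\text{ has no neighbour in a large component of }\cG']\le n^{-C_1}.
\end{equation}

Take $\delta$ from Lemma \ref{l:cost} with $R_*=R_0R_1$. We try to choose distinct $y_1,y_2,\ldots\in\cP'$ in two phases, writing $T_i=\{y_1,\ldots,y_i\}$.
\begin{itemize}
\item While $R(T_i)<R_0/4$, let $y_{i+1}$ be a neighbour of $T$ with gain at least $1/2$ over $T_i$.
\item After that, while $R(T_i)<R_0R_1$, let $y_{i+1}$ be a neighbour of $T_i$ with gain at least $\delta$ over $T_i$.
\end{itemize}
The total number of steps is bounded, and the first phase has at most $R_0$ steps. If both phases are completed, the chosen points lie in at most $R_0$ components of $\cG'$, each adjacent to $T$. By subadditivity one of these components is large.

Fix the locations of $y_1,\ldots,y_i$. The number of further points eligible to be $y_{i+1}$ is Poisson. In the first phase its mean is at least $(\la/2)(R_0/2)$, because $m\{\gamma_{T_i}<1/2\}\le2R(T_i)<R_0/2$. In the second phase its mean is at least $(\la/2)c_1(R_0/4)^\alpha$, by Lemma \ref{l:cost}(a). Choose $R_0$ so that both means exceed $(C_1+1)\log n$; this choice does not involve $R_1$ or $j_1$. By the Mecke formula, the procedure gets stuck with probability at most $\la^{O(1)}n^{-C_1-1}$. This proves \eqref{e:attach}.

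\medskip\noindent
\emph{Step 2. Let $h(y)$ be the probability, given $\cG'$, that a new vertex at $y$ is adjacent to a large component. There are constants $\ell\in\N$ and $c_3>0$, not depending on $R_1$, with the following property. Put $\Psi:=(\ell+1)^{-1}\sum_{j=0}^\ell\Phi^j$. With probability at least $1-Cn^{1-C_1}$,}
\begin{equation}\label{e:dom}
m\{\Psi h<2c_3\}\le1 .
\end{equation}

Take $\delta$ from Lemma \ref{l:cost} with $R_*=R_0$, and let $\ell:=\lceil R_0/\delta\rceil$. Given $y\in S$, generate auxiliary points $Y_0=y,Y_1,\ldots,Y_\ell$ independently of $\cG'$, as follows. To obtain $Y_i$, pick one of the earlier points, $x$ say, uniformly at random, and sample from $\phi(x,\cdot)m$. If $T$ is the set of earlier points, then $Y_i$ has conditional density at least $h_T/\ell$. By Lemma \ref{l:cost}(a), as long as $R(T)<R_0$, its gain is at least $\delta$ with conditional probability at least $c_1/\ell$. So $\{Y_0,\ldots,Y_\ell\}$ has reach at least $R_0$ with probability at least $c_2:=(c_1/\ell)^\ell$.

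Add these points to $\cG'$ as vertices. Let $e(y)$ be the probability, given $\cG'$, that they have reach at least $R_0$ but no neighbour in a large component. By Step 1, $\E e(y)\le n^{-C_1}$. By Fubini's theorem and Markov's inequality, $m\{e>c_2/2\}\le1$ with probability at least $1-2Nn^{-C_1}/c_2$.

If $e(y)\le c_2/2$, then $\sum_i\E[h(Y_i)\mid\cG']\ge c_2/2$. Each summand is a convex combination of the numbers $\Phi^jh(y)$, $0\le j\le\ell$, so it is at most $(\ell+1)\Psi h(y)$. This proves \eqref{e:dom} with $c_3:=c_2/(4(\ell+1)^2)$.

\medskip\noindent
\emph{Step 3. For suitable $R_1$, all large components of $\cG'$ lie in one component of $\cG$, with probability at least $1-Cn^{1-C_1}$.}

Let $J:=\lceil C_2\log n\rceil$, where $C_2\ge a$ is chosen so that $n(3/4)^J\le n^{-C_1}$. Split $\cP''$ into $J$ independent layers of intensity $\eps m$, where $\eps:=\la/(2J)$. Then $\eps\le1$, and $\eps$ is bounded below by a positive constant not depending on $R_1$.

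Condition on $\cG'$ and suppose that \eqref{e:dom} holds. Reveal the layers one at a time. Group the large components into \emph{classes}, according to whether they are connected in the graph revealed so far. Suppose there are at least two classes, and fix one. Let $h_1(y)$ be the probability that a new vertex at $y$ is adjacent to a large component in this class. Define $h_2(y)$ likewise for the union of the other classes.

Put $f_i:=\Psi h_i$ and $U:=\{f_1\ge c_3\}$. Then $0\le f_i\le1$ and $\int f_i\,dm\ge R_1$. Since $h\le h_1+h_2$, we have $f_2\ge c_3$ on $U^c$, apart from a set of measure at most $1$. There are three cases.
\begin{itemize}
\item If $m(U)\le R_1/2$, then $\int f_1f_2\,dm\ge c_3(R_1/2-1)$.
\item If $m(U^c)\le R_1/2$, then $\int f_1f_2\,dm\ge c_3R_1/2$.
\item Otherwise, applying (I) to $U$ or to $U^c$,
\[
\int f_1\,\Phi^2f_2\,dm\ge c_3^2(Q(U)-1)\ge c_3^2\big(K^{-1}(R_1/2)^\alpha-1\big).
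\]
\end{itemize}
Each integral on the left is a convex combination of the numbers $W_j:=\int h_1\,\Phi^jh_2\,dm$, $0\le j\le2\ell+2$. Hence, by taking $R_1$ large, we can ensure that some such $W_j$ exceeds any prescribed constant.

For this $j$, let $\zeta$ count the paths $(y_0,\ldots,y_j)$ in the next layer with $y_0$ adjacent to the fixed class and $y_j$ adjacent to another class. Then $\E\zeta=\eps^{j+1}W_j$. Pairs of disjoint paths contribute $(\E\zeta)^2$ to $\E\zeta^2$. For an intersecting pair, fix the pattern of shared vertices and ignore the endpoint conditions of the second path. For each of its unshared vertices, retain just the edge leading along that path towards a nearest shared vertex. These edges form a forest rooted in the first path. Integrating from the leaves, each unshared vertex contributes a factor $\eps\le1$. Thus
\[
\E\zeta^2\le(\E\zeta)^2+C(\ell)\,\E\zeta .
\]
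Choose $R_1$ so large that $\E\zeta\ge C(\ell)$. Then $\Pr[\zeta>0]\ge1/2$ by the Cauchy--Schwarz inequality.

So each class merges with another in the next round with conditional probability at least $1/2$. The number of classes drops by at least half the number that merge. Writing $\kappa_i$ for the number of classes after $i$ rounds, we have
\[
\E\big[\kappa_{i+1}\one\{\kappa_{i+1}\ge2\}\mid\cG'\big]\le\tfrac34\,\E\big[\kappa_i\one\{\kappa_i\ge2\}\mid\cG'\big].
\]
As $\E\kappa_0\le n$, the probability that \eqref{e:dom} holds and $\kappa_J\ge2$ is at most $n(3/4)^J\le n^{-C_1}$. Together with Step 2, this proves Step 3.

\medskip
To finish, apply Step 1 and the Mecke formula. The expected number of seeds $T$ in $\cG$ with no neighbour in a large component of $\cG'-T$ is at most $n^{1-C_1}\la^{O(1)}$. A large component of $\cG'-T$ is contained in a large component of $\cG'$. The result now follows from Step 3.
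\end{proof}

\subsection{Separating sets}

Write $q:=q_k(\la)$. In this subsection and the next we assume, in addition to \eqref{e:range}, that
\begin{equation}\label{e:range2}
k\le(1-\theta)\la\quad\text{with }\theta:=1/a,\qquad\text{and}\qquad nq\le a .
\end{equation}
Comparing Poisson probabilities term by term gives, for $s\ge0$,
\begin{equation}\label{e:tilt}
q_k(\la(1+s))\le(1+s)^ke^{-\la s}q\le e^{-\theta\la s}q .
\end{equation}
Also, for fixed $c>0$ and any $f:S\to[0,1]$ with $\int f\,dm\le\la$,
\begin{equation}\label{e:int}
\la\int f(y)\,e^{-c\la\gamma(o,y)}\,m(dy)\le C\la^{1-D}.
\end{equation}
Indeed, the region $\gamma\le1/2$ contributes $O(\la^{1-D})$ by (T), and the rest contributes at most $\la^2e^{-c\la/2}$.

\begin{prop}\label{p:sep}
With probability $1-o(1)$, for every set $W$ of fewer than $k$ vertices, $\cG-W$ has at most one component with two or more vertices.
\end{prop}

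\begin{proof}
Let $\cG_{1/2}$ be obtained from $\cG$ by keeping each vertex independently with probability $1/2$. Take $R_0$ from Proposition \ref{p:unique} applied to $\cG_{1/2}$, with $3a$ in place of $a$ and with $C_0=a+1$. Take $\delta<1/2$ from Lemma \ref{l:cost} with $R_*=R_0$, small enough that $2Kt^D\le t/2$ for $t\le\delta$. Let $j_0:=\lceil R_0/\delta\rceil+1$. By a seed we mean an $(R_0,j_0)$-seed.

First we use a thinning argument going back to \cite{ACCFR}. Suppose some $W$ with $|W|<k$ leaves two seeds in different components of $\cG-W$. With conditional probability at least $2^{-k-2j_0}$, the thinning keeps both seeds and deletes $W$. In that event the seeds lie in different components of $\cG_{1/2}$. So such a $W$ exists with probability at most $2^{k+2j_0}(n/2)^{-a-1}=o(1)$.

It remains to exclude a component $\mathcal C$ of $\cG-W$ that has at least two vertices and contains no seed.

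Suppose $\mathcal C$ has an edge $xy$ with $\gamma(x,y)\ge\delta$. Starting from $(x,y)$, repeatedly add a neighbour in $\mathcal C$ of gain at least $\delta$. As $\mathcal C$ contains no seed, this stops at a chain $T$ of length at most $j_0$ with $1+\delta\le R(T)<R_0$. All neighbours of $T$ outside $T$ with gain at least $\delta$ lie in $W$, so there are fewer than $k$ of them. For fixed $T$ this has probability
\[
q_k(\la b_\delta(T))\le e^{-\theta\la\delta/2}q,
\]
by Lemma \ref{l:cost}(b) and \eqref{e:tilt}. The expected number of such chains is at most $nq\,\la^{O(1)}e^{-\theta\la\delta/2}=o(1)$.

Otherwise, choose an edge $xy$ of $\mathcal C$ maximising $t:=\gamma(x,y)$, so that $t<\delta$. Every neighbour of $\{x,y\}$ outside the set
\[
\{\gamma(x,\cdot)\le t\}\cup\{\gamma(y,\cdot)\le t\}
\]
lies in $W$. For fixed $x,y$, the number of such neighbours is Poisson. By (T) its mean is at least $\la(1+t-2Kt^D)\ge\la(1+t/2)$. By \eqref{e:tilt} and \eqref{e:int}, the expected number of such edges is at most
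\[
nq\,\la\int\phi(o,y)\,e^{-\theta\la\gamma(o,y)/2}\,m(dy)=O(\la^{1-D})=o(1).\qedhere
\]
\end{proof}

\subsection{Vertices of small degree}

Call a vertex \emph{low} if its degree is less than $k$. Let $\xi$ be the number of low vertices of $\cG$, so that $\E\xi=nq$. For added vertices $x,y$, let $q(x,y)$ be the probability that each has fewer than $k$ neighbours in $\cG$.

\begin{lemm}\label{l:pair}
We have $q(x,y)\le q^2e^{\la\phi^{(2)}(x,y)}$ and $q(x,y)\le Cq\,e^{-c\la\gamma(x,y)}$.
\end{lemm}

\begin{proof}
Write $\gamma=\gamma(x,y)$. The number of neighbours of $y$ that are not adjacent to $x$ is Poisson with mean $\la\gamma$, and is independent of $\deg x$. Since $q\ge e^{-\la(1-\gamma)}q_k(\la\gamma)$, the first bound follows.

Given $\deg x=j<k$, the degree of $y$ is the sum of a ${\rm Bin}(j,1-\gamma)$ variable and an independent copy of $Z_{\la\gamma}$. Put $z:=1-\theta/2$, so that $k/z\le z\la$. By Markov's inequality applied to $z^{\deg y}$,
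\begin{align*}
\Pr[\deg y<k\mid\deg x=j]&\le z^{j-k}\big(1+\gamma(1-z)/z\big)^je^{-\la\gamma(1-z)}\\
&\le z^{j-k}e^{-\la\gamma\theta^2/4}.
\end{align*}
Also $\Pr[\deg x=j]\le(1-\theta)^{k-1-j}q$. Summing the resulting geometric series over $j<k$ gives the second bound.
\end{proof}

\begin{lemm}\label{l:poisson}
The total variation distance between $\xi$ and $Z_{nq}$ is $o(1)$.
\end{lemm}

\begin{proof}
We use the coupling form of the Stein--Chen method \cite[Chapter 1]{BHJ}; see \cite{P18} for its use in graphs of this kind. It states that if $\E[\xi f(\xi)]=\E[\xi]\,\E[f(\xi'+1)]$ for all bounded $f$, with $\xi'$ defined on the same probability space as $\xi$, then the distance is at most $\E|\xi-\xi'|$.

Add a vertex at $o$, and let $\mathcal N$ be its set of neighbours. Using only $|\mathcal N|$ and extra randomness, construct $J\le|\mathcal N|$ with the law of $Z_\la$ conditioned to be less than $k$. Delete $|\mathcal N|-J$ uniformly chosen members of $\mathcal N$. The result has the law of the augmented graph conditioned on $o$ being low. Let $\xi'$ count its low vertices other than $o$. By the Mecke formula and homogeneity, $\xi'$ has the required property.

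A low vertex of $\cG$ outside $\mathcal N$ remains low, so $\E(\xi-\xi')^+\le\la q$. Moreover
\[
\E\xi'=\frac{\E[\xi(\xi-1)]}{nq}\le\frac\la q\int q(o,y)\,m(dy).
\]
Where $\phi^{(2)}(o,y)\le1/\la$, Lemma \ref{l:pair} gives $q(o,y)\le q^2(1+2\la\phi^{(2)}(o,y))$. The remaining set has measure at most $\la$, and there we use the second bound of Lemma \ref{l:pair} together with \eqref{e:int}. Hence $\E\xi'\le nq+2\la^2q+C\la^{1-D}$. Therefore
\[
\E|\xi-\xi'|=\E\xi'-\E\xi+2\,\E(\xi-\xi')^+=o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{p:gen}}\label{s:gen}

Fix $\omega>1$. For large $n$ define $p_-<p_+$ by $nq_k(np_-)=\omega$ and $nq_k(np_+)=1/\omega$. Since $e^{-t}\le q_k(t)\le2^ke^{-t/2}$, both $np_-$ and $np_+$ lie between positive constant multiples of $\log n$.

Let $p\in[p_-,p_+]$, $n':=n-n^{3/4}$ and $\la:=n'p$. Then
\[
1\le q_k(\la)/q_k(np)\le e^{(n-n')p}\to1,
\]
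so $n'q_k(\la)=nq_k(np)+o(1)$. If $k>(1-\theta)\la$, then Stirling's formula gives
\[
q_k(\la)\ge\Pr\big[Z_\la=\lfloor(1-\theta)\la\rfloor\big]=\exp\big(-\la H(1-\theta)+O(\log\la)\big).
\]
For small $\theta$ this contradicts $q_k(\la)=O(1/n)$. Hence \eqref{e:range} and \eqref{e:range2} hold, with $n'$ in place of $n$, for some $a=a(B,\omega)$.

Let $\nu$ be Poisson with mean $n'$, independent of everything else. Let $\cG_p$ be the graph on $X_1,\ldots,X_\nu$ with the edges of cost at most $p$. With probability $1-o(1)$ we have $n-2n^{3/4}\le\nu\le n$. Consider any one of the $\lfloor2n^{3/4}\rfloor$ points following $X_\nu$. It has fewer than $k$ neighbours in $\cG_p$ with probability $O(1/n)$. It is joined at cost at most $p_+$ to a low vertex of $\cG_p$ with probability at most $n'q_k(\la)p_+=O((\log n)/n)$. So with probability $1-o(1)$,
\begin{equation}\label{e:extra}
\text{neither event occurs for any of }X_{\nu+1},\ldots,X_n .
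\end{equation}
In that case $G_{n,p}$ and $\cG_p$ have the same low vertices. By Lemma \ref{l:poisson},
\begin{equation}\label{e:Llaw}
\Pr[L_{n,k}\le p]=\exp(-nq_k(np))+o(1),\qquad\text{uniformly for }p\in[p_-,p_+].
\end{equation}

From now on take $p=p_-$, and let `low' refer to this level. By Lemma \ref{l:pair} and \eqref{e:int}, the expected number of pairs of low vertices of $\cG_{p_-}$ that are joined at cost at most $p_+$ is at most
\[
n'\la\int\phi_{p_+}(o,y)\,q(o,y)\,m(dy)=O(\la^{1-D}).
\]
Here we used $\int\phi_{p_+}(o,\cdot)\,dm=p_+/p_-=O(1)$. Combining this with Proposition \ref{p:sep} and \eqref{e:extra}, we see that with probability $1-o(1)$:
\begin{itemize}
\item[(i)] no two low vertices of $G_{n,p_-}$ are adjacent in $G_{n,p_+}$;
\item[(ii)] whenever $|W|<k$, all vertices outside $W$ that are not low lie in a single component of $G_{n,p_-}-W$.
\end{itemize}
For (ii), note that a vertex of $\cG_{p_-}-W$ which is not low is not isolated there. Each of $X_{\nu+1},\ldots,X_n$ is adjacent to such a vertex, by \eqref{e:extra}.

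Suppose that (i) and (ii) hold, and that $p_-<L_{n,k}\le p_+$. Let $|W|<k$. At level $L_{n,k}$, each low vertex outside $W$ has a neighbour outside $W$, and by (i) that neighbour is not low. By (ii), $G_{n,L_{n,k}}-W$ is connected. Thus $M_{n,k}=L_{n,k}$. By \eqref{e:Llaw},
\[
\Pr[M_{n,k}\ne L_{n,k}]\le e^{-\omega}+1/\omega+o(1).
\]
By monotonicity in $p$, the approximation \eqref{e:Llaw} extends to all $p\in[0,1]$ with error at most $e^{-\omega}+1/\omega+o(1)$. Since $\omega$ is arbitrary, \eqref{e:hit} and \eqref{e:law} follow. \qed

\subsection{Proof of Theorem \ref{t:main} and its corollaries}

We also write $\mu$ for normalised Haar measure on $\Gamma$, and $m$ for its multiple of total mass $N$. For $A\subset\Gamma$, let $A^j$ be the set of products of $j$ elements of $A$. Consider the following condition, with constants $c_0\in(0,1)$ and $D>1$.
\begin{itemize}
\item[(G)] For every nonempty compact $A\subset\Gamma$ with $A=A^{-1}=\Gamma_oA\Gamma_o$, and every $j\in\N$, we have $\mu(A^j)\ge\min(1,c_0j^D\mu(A))$.
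\end{itemize}

\begin{lemm}\label{l:GTI}
If {\rm(G)} holds, then every kernel of density $p\in(0,1/2)$ satisfies {\rm(T)} and {\rm(I)}, with $K$ depending only on $c_0$ and $D$.
\end{lemm}

\begin{proof}
For $r,s,t\in[0,1]$ we have $r(1-t)\le r(1-s)+s(1-t)$. Since $\gamma(x,y)=\int\phi(x,z)(1-\phi(y,z))m(dz)$, the symmetric function $\gamma$ obeys the triangle inequality. It is also continuous, because translations act continuously on $L^1$. So the sets
\[
A_t:=\{g\in\Gamma:\gamma(o,go)\le t\}
\]
are compact, symmetric and $\Gamma_o$-bi-invariant, and $A_t^j\subset A_{jt}$. By Markov's inequality, $m(A_{1/2})\le2<N$. For $t\le1/2$ with $A_t$ nonempty, apply (G) with $j=\lfloor1/(2t)\rfloor\ge1/(4t)$. This gives $c_0j^Dm(A_t)\le2$, and (T) follows.

For (I), let $v:=m(U)\in[1/2,N/2]$ and $Q:=Q(U)$. Set
\[
\tilde U:=\{g:go\in U\},\qquad \sigma(g):=m(\tilde U\triangle\tilde Ug),\qquad \psi(g):=\phi^{(2)}(o,go).
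\]
The function $\sigma$ is continuous, symmetric, $\Gamma_o$-bi-invariant and subadditive. By Fubini's theorem,
\begin{equation}\label{e:Qsig}
\int\psi\,\sigma\,dm=2Q .
\end{equation}
Since $\int m(\tilde U\cap\tilde Ug)\,m(dg)=v^2$ and $m(\tilde U\cap\tilde Ug)=v-\sigma(g)/2$, we also have
\begin{equation}\label{e:small}
m\{\sigma\le v/2\}\le4v/3<N .
\end{equation}
Let $A:=\{\sigma\le4Q\}$. As $\psi\le1$ and $\int\psi\,dm=1$, it follows from \eqref{e:Qsig} that $m(A)\ge1/2$. For any $j\in\N$ with $8jQ\le v$ we have $A^j\subset\{\sigma\le v/2\}$. Then (G) and \eqref{e:small} give $c_0j^D/2\le4v/3$. Hence $Q>0$ and
\[
\frac v{8Q}\le1+\Big(\frac{8v}{3c_0}\Big)^{1/D}\le Cv^{1/D},
\]
which is (I).
\end{proof}

\begin{lemm}\label{l:growth}
Condition {\rm(G)} holds with absolute constants $c_0$ and $D$ in each of the following cases:
\begin{itemize}
\item[(a)] $S=\Sp^d$ and $\Gamma=SO(d+1)$, with $d\ge2$;
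\item[(b)] $\Gamma$ is semisimple.
\end{itemize}
\end{lemm}

\begin{proof}
Note first that $\mu(A^j)$ is nondecreasing in $j$.

(a) The set $Ao$ consists of the points whose distance from $o$ lies in some compact set $\Theta\subset[0,\pi]$. The set $A^jo$ consists of the points reachable from $o$ in $j$ steps with lengths in $\Theta$. Let $r:=\max_{s\in\Theta}\min(s,\pi-s)$. Then $\mu(A)\le2v_d(r)$.

Since $d\ge2$, the points at a given distance from a given point form a connected set. So two steps of length $s$ can achieve any displacement in $[0,2\min(s,\pi-s)]$. Hence $A^{2i}o$ contains the cap of radius $2ir$ about $o$.

If $2ir\ge\pi$, this cap has measure $1$. Otherwise, for $0\le s\le r$ we have $\sin(is)\ge\max(1,2i/\pi)\sin s$. Since $v_d(r)$ is proportional to $\int_0^r\sin^{d-1}s\,ds$, a change of variable gives
\[
\mu(A^{2i})\ge v_d(ir)\ge(2/\pi)\,i^2v_d(r)\ge i^2\mu(A)/\pi .
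\]
Taking $i=\lfloor j/2\rfloor$ for $j\ge2$, we get (G) with $D=2$ and $c_0=1/(9\pi)$.

(b) Jing and Tran \cite{JT} prove that there is an absolute constant $\eta\in(0,1)$ such that, for every compact connected semisimple Lie group and every compact subset $A$,
\[
\mu(A^2)\ge\min\{1,\;2\mu(A)+\eta\,\mu(A)(1-2\mu(A))\}.
\]
Put $\rho:=2+\eta/2$. If $\mu(A)\le1/4$ then $\mu(A^2)\ge\rho\,\mu(A)$. If $\mu(A)>1/4$ then $\mu(A^4)=1$. By iteration, $\mu(A^{2^i})\ge\min(1,\rho^{i-2}\mu(A))$ for all $i\ge0$. This gives (G) with $D=\log_2\rho>1$ and $c_0=\rho^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The commutator subgroup $\Gamma'$ of $\Gamma$ is compact, connected and semisimple, and $\Gamma/(\Gamma'\Gamma_o)$ is a torus. If $S$ is circle-free, this torus is trivial, so $\Gamma'$ acts transitively on $S$. We may then replace $\Gamma$ by $\Gamma'$. The first assertion follows from Lemmas \ref{l:GTI} and \ref{l:growth} and Proposition \ref{p:gen}.

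If $S$ is not circle-free, a nontrivial homomorphism vanishing on $\Gamma_o$ induces an equivariant map $\chi:S\to\R/\Z$. It sends $\mu$ to the uniform law. Let $w(x,y,u)$ be twice the distance from $\chi(x)$ to $\chi(y)$, and take $np=\frac32\log n$. The expected number of isolated vertices of $G_{n,p}$ is $n(1-p)^{n-1}\to0$.

The points $\chi(X_i)$ cut the circle into $n$ arcs. The number of arcs longer than $p/2$ has mean $n(1-p/2)^{n-1}\to\infty$. Its variance is at most its mean, because two given arcs are both that long with probability $(1-p)^{n-1}\le(1-p/2)^{2(n-1)}$. Two such arcs disconnect the graph. Hence $\Pr[L_{n,1}\le p<M_{n,1}]\to1$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:kernel} and \ref{c:rgg}]
Given a kernel $\phi$, assign the cost $u/\phi(x,y)$ if $u<\phi(x,y)$, and the cost $1+u$ otherwise. This cost has a continuous law. The edges of cost at most $s$ have kernel $s\phi$ for $0\le s\le1$, and $\max(\phi,s-1)$ for $1\le s\le2$. Compose the cost with its distribution function. Then $G(n,\phi)=G_{n,p}$ almost surely, where $p$ is the density of $\phi$, and \eqref{e:kernel} follows from \eqref{e:law}.

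For Corollary \ref{c:rgg}, take $w(x,y,u)=v_d({\rm dist}(x,y))$, so that $M_{n,k}=v_d(r_{n,k})$. For fixed $k$ we have $q_k(t)\sim t^{k-1}e^{-t}/(k-1)!$ as $t\to\infty$. If $k/\log n\to\beta$ and $y>\beta$, then $q_k(y\log n)=n^{-yH(\beta/y)+o(1)}$. Both limits now follow from \eqref{e:law}.
\end{proof}

\subsection{Proof of Theorem \ref{t:torus}}

The construction in the last proof turns a nonincreasing kernel into a cost function for which every $\phi_p$ is nonincreasing. By Proposition \ref{p:gen}, it therefore suffices to verify (T) and (I), with $D=d$ and $K=K(d)$, for $\phi(x,y)=f(y-x)$ with $f$ a nonincreasing function of the distance from $0$. Identify $\T^d$ with $[-1/2,1/2)^d$, and let $E_\rho:=\{s:\|s\|_\infty\le\rho\}$. The $j$-fold sum of $E_\rho$ is $E_{j\rho}$, and $\mu(E_\rho)=\min(1,2\rho)^d$. We keep the notation from the proof of Lemma \ref{l:GTI}.

The overlap of two arcs of a circle is a nonincreasing function of the distance between their centres. Applying this to level sets, one coordinate at a time, shows that $\psi(s)$ is even in each $s_i$ and nonincreasing in each $|s_i|$. It is also invariant under permutations of the coordinates.

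Suppose $A_t$ is nonempty, and let $\rho:=\max_{s\in A_t}\|s\|_\infty$. Then $A_t$ contains the segment $[-\rho,\rho]$ of each coordinate axis. Hence $A_t\subset E_\rho$ and $E_{j\rho}\subset A_{jdt}$. If $j:=\lfloor1/(2dt)\rfloor\ge1$, then $m(E_{j\rho})\le2<N$, so $m(A_t)\le2j^{-d}\le Ct^d$. If $1/(2d)<t\le1/2$, then $m(A_t)\le2\le Ct^d$. This proves (T).

For (I), note that \eqref{e:Qsig} reads $\iint f(s)f(s')\sigma(s-s')\,m(ds)m(ds')=2Q$. So there exists $s'$ with
\[
\int f(s)\,\sigma(s-s')\,m(ds)\le2Q .
\]
Write $f=\int_0^1\one\{f>u\}\,du$. The level sets are balls centred at $0$, and those of $m$-measure at least $1/2$ carry at least half of $\int f\,dm=1$. Hence some such ball $E$, of radius $r\le\sqrt d/2$, satisfies
\[
m(E)\ge1/2,\qquad \int_E\sigma(s-s')\,m(ds)\le4Q\,m(E).
\]
Take $\rho:=cr$ with $c=c(d)$ small. Then $m(E_\rho)\ge c'(d)>0$, and $m(E\cap(E+z))\ge m(E)/2$ for all $z\in E_\rho$. Integrate the inequality $\sigma(z)\le\sigma(s-s')+\sigma(s-z-s')$ over $s\in E\cap(E+z)$. This gives $\sigma\le16Q$ on $E_\rho$.

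Thus $E_{j\rho}\subset\{\sigma\le v/2\}$ whenever $32jQ\le v$. For such $j$, \eqref{e:small} gives $c'(d)j^d\le4v/3$. As in Lemma \ref{l:GTI}, we conclude that $v/Q\le Cv^{1/d}$, which is (I). \qed

\end{document}
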